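\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\MT}{\mathbf{MTSO}(2)}
\newcommand{\gaminf}{\Gamma_{\infty}}
\newcommand{\cpinf}{\bC\bP^{\infty}}
\newcommand{\susp}{\Sigma^{\infty}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\pfof}[1]{\noindent\textbf{Proof of #1:} }

\begin{document}

\title{A short computation of the first Postnikov invariants\\
of the stable mapping class group}
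\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ebert determined the Postnikov tower and the integral homology of $B\gaminf^+$,
the plus construction of the stable mapping class group, up to degree $4$. His
argument passes through an action of the binary icosahedral group on a surface.
We give a shorter proof which needs no group action: the one nontrivial
Postnikov invariant is the relation $\eta^3=12\nu$ in the stable homotopy of
spheres. The proof starts from the Madsen-Weiss theorem and the first six stable
stems. We also give a short proof that the icosahedral action yields a generator
of $\pi_3(B\gaminf^+)$.
\end{abstract}

\section{Introduction and overview}

Write $\Gamma_g$ for the mapping class group of a closed oriented surface of
genus $g$, and $\gaminf$ for the colimit of the mapping class groups of surfaces
with one boundary circle as the genus grows. The group $\gaminf$ is perfect
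\cite{Pow}, so Quillen's plus construction turns $B\gaminf$ into a simply
connected space with the same homology, which we abbreviate by
$$X:=B\gaminf^+ .$$
Tillmann \cite{Till} discovered that $X$ is an infinite loop space, and Madsen
and Tillmann \cite{MT} proposed a spectrum for it. This is the Thom spectrum
$\MT$ of the virtual bundle $-L$, where $L\to\cpinf$ is the tautological line
bundle. The theorem of Madsen and Weiss \cite{MW} states that
$$X\simeq\Omega^{\infty}_0\MT .$$
Together with the stability theorem of Harer and Ivanov \cite{Har,Iv}, it shows
that the Madsen-Tillmann map $\alpha_g:B\Gamma_g\to X$ is an isomorphism on $H_k$
for $g\geq 2k+2$. (Coefficients are integral unless we say otherwise.)

This note gives new proofs of the results of Ebert \cite{Eb} on $X$ in degrees up
to $4$. The homotopy groups in this range go back to \cite{MT}. We derive them
along the way.

\begin{thm}\label{homotopy}
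The groups $\pi_1(X),\ \pi_2(X),\ \pi_3(X),\ \pi_4(X)$ are isomorphic to
$0,\ \bZ,\ \bZ/24,\ \bZ$, respectively.
\end{thm}

\begin{thm}[Ebert]\label{homology}
The groups $H_1(X),\ H_2(X),\ H_3(X),\ H_4(X)$ are isomorphic to
$0,\ \bZ,\ \bZ/12,\ \bZ^2$, respectively.
\end{thm}

The first two of these homology groups were known from work of Powell \cite{Pow}
and Harer \cite{Har2}. Let $q_n:X\to\tau_{\leq n}X$ denote the $n$th Postnikov
stage. The fibration $p_n:\tau_{\leq n}X\to\tau_{\leq n-1}X$ is classified by the
\emph{Postnikov invariant} $k^n\in H^{n+1}(\tau_{\leq n-1}X;\pi_n(X))$, which is
also the obstruction to a section of $p_n$. By Theorem \ref{homotopy},
$\tau_{\leq 2}X\simeq\cpinf$. The main theorem is the following.

\begin{thm}[Ebert]\label{Postnikov}
For $X=B\gaminf^+$ one has $k^2=0$ and $k^4=0$, while $k^3$ is the element of
order $2$ in $H^4(\cpinf;\bZ/24)\cong\bZ/24$.
\end{thm}

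In \cite{Eb}, $k^3$ is found indirectly. The binary icosahedral group $\hat G$ is
made to act on a surface of genus $14$, and a Chern class of this action is
computed on each Sylow subgroup. The result is then combined with a theorem of
Morita and with Leray-Serre spectral sequences. The homotopy groups are taken
from Mukai's work on the circle transfer \cite{Muk}, and the vanishing of $k^4$
rests on Segal's splitting of $Q\cpinf$ \cite{Seg}.

None of these ingredients enters our proof of Theorems \ref{homology} and
\ref{Postnikov}. The invariant $k^3$ is the composite of a generator
$\xi\in\pi_2(X)$ with the Hopf map $\eta$. There is a map from $\MT$ to the sphere
spectrum which is an isomorphism on $\pi_3$ and takes $\xi$ to $\eta^2$. So it
takes $\xi\eta$ to $\eta^3$, which has order $2$. The vanishing of $k^4$ comes
from the coefficient $\frac12$ of $x^2$ in $e^x$.

The icosahedral action $\rho:\hat G\to\Gamma_{14}$ is therefore needed only for
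the second main result of \cite{Eb}, whose statement involves it. We describe the
action in section \ref{icosahedral}. Writing down the holomorphic $1$-forms of
the surface reduces the Chern class computation to a sum of seven squares.

\begin{prop}[Ebert]\label{order24}
Let $W$ be the representation of $\hat G$ on the holomorphic $1$-forms of this
surface. Then $c_2(W)$ is $455$ times a generator of
$H^4(B\hat G)\cong\bZ/120$. In particular its order is $24$.
\end{prop}

Let $M=\bS^3/\hat G$ be the Poincar\'e homology sphere. As $X$ is simply
connected, the composite $M\to B\hat G\to B\Gamma_{14}\to X$ factors through
$M^+\simeq\bS^3$. This defines a class $\theta\in\pi_3(X)$.

\begin{thm}[Ebert]\label{generator}
The class $\theta$ generates $\pi_3(X)$.
\end{thm}

Several ideas below are taken from earlier work. The cofiber sequence
(\ref{cofiber}) is standard, and it is also the starting point of \cite{Eb}. The
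homotopy groups which we extract from it are known in a much larger range
\cite{Muk,Rog}, and we claim no novelty for them. The description of $\xi$ in
Proposition \ref{groups} appears in \cite[section 2.1]{Eb}, where it serves to
compute a Todd genus. Our point is that it already determines $k^3$. The
cohomology class which detects $\pi_4$ and the icosahedral action are Ebert's as
well; what changes is how they are evaluated. All comparisons refer to \cite{Eb}.
We have not consulted the later article \cite{Eb2} on the same subject.

Section \ref{stable} proves Theorems \ref{homotopy} and \ref{Postnikov}. Section
\ref{icosahedral} proves Proposition \ref{order24}. In section \ref{end} we deduce
Theorem \ref{homology} from section \ref{stable} alone, and then prove Theorem
\ref{generator}.

\section{The homotopy of $\MT$ in low degrees}\label{stable}

We need the following stable homotopy groups of spheres \cite{Tod}.
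\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline $k$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline $\pi_k^s$ & $\bZ/2$ & $\bZ/2$ & $\bZ/24$ & $0$ & $0$ & $\bZ/2$\\
\hline generator & $\eta$ & $\eta^2$ & $\nu$ & & & $\nu^2$\\
\hline
\end{tabular}
\end{center}
Here $\nu$ may be any generator of $\pi_3^s$, and $\eta^3=12\nu$.

Put $\gP:=\susp\cpinf$, so that $\susp\cpinf_+\simeq\bS^0\vee\gP$, and let
$x=c_1(L)$. Let $\iota\in\pi_2(\gP)$ be the class of $\bC\bP^1$.

\begin{lem}\label{projective}
We have $\pi_1(\gP)=\pi_3(\gP)=0$, and $\pi_2(\gP)\cong\bZ$ is generated by
$\iota$. The group $\pi_4(\gP)$ is infinite cyclic, and $x^2$ takes the value
$\pm2$ on a generator.
\end{lem}

\pf Degrees $1$ and $2$ follow from the Hurewicz theorem. The $5$-skeleton of
$\cpinf$ is $\bC\bP^2=\bS^2\cup_\eta e^4$, so there is an exact sequence
$$\pi_1^s\xrightarrow{\ \eta\ }\pi_2^s\longrightarrow\pi_4(\gP)
\xrightarrow{\ d\ }\bZ\xrightarrow{\ \eta\ }\pi_1^s
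\longrightarrow\pi_3(\gP)\longrightarrow 0 .$$
Here $d$ is the degree on the $4$-cell, that is, the value of $x^2$. Both maps
labelled $\eta$ are onto. Hence $\pi_3(\gP)=0$, and $d$ is injective with image
$2\bZ$. \qed

\medskip
The cohomology of $\MT$ is the free $\bZ[x]$-module on the Thom class $U$, which
has degree $-2$. The inclusion of $-L$ into $-L\oplus L$ induces a map
$\omega:\MT\to\susp\cpinf_+$ with $\omega^*x^j=x^{j+1}U$. It is nullhomotopic on
the bottom cell $\bS^{-2}$, because its target is connective. The resulting map
$\MT/\bS^{-2}\to\susp\cpinf_+$ is a cohomology isomorphism between bounded below
spectra of finite type, and hence an equivalence. This gives a cofiber sequence
\begin{equation}\label{cofiber}
\bS^{-2}\longrightarrow\MT\xrightarrow{\ \omega\ }\bS^0\vee\gP
\xrightarrow{\ t\ }\bS^{-1}.
\end{equation}
On homotopy groups, $t$ induces $\pi_*^s$-linear maps
$t_*:\pi_k^s\oplus\pi_k(\gP)\to\pi_{k+1}^s$.

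\begin{lem}\label{transfer}
We have $t_*(1,0)=\eta$, and $t_*(0,\iota)$ generates $\pi_3^s$.
\end{lem}

\pf Pull back (\ref{cofiber}) along $(1,0)$ and along $(0,\iota)$. We obtain maps
$\bS^{-2}\cup e^{2j}\to\MT$ for $j=0,1$, and the attaching maps are, up to sign,
the two classes in question. In both cases $U$ and $x^{j+1}U=\omega^*x^j$ pull
back to generators of the cohomology of the two-cell spectrum.

The total Steenrod operation multiplies the Thom class of $-L$ by $(1+x)^{-1}$
modulo $2$, and by $(1+x^2)^{-1}$ modulo $3$. So
$$\Sq^2U=xU,\qquad \Sq^4U=x^2U,\qquad P^1U=-x^2U .$$
The first equation shows that $t_*(1,0)\neq0$. The action of a Steenrod operation
on a two-cell spectrum depends additively on the attaching map. The other two
equations therefore show that $t_*(0,\iota)\in\bZ/24$ is divisible neither by $2$
nor by $3$. \qed

\medskip
From now on we take $\nu:=t_*(0,\iota)$. The next proposition contains Theorem
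\ref{homotopy}.

\begin{prop}\label{groups}
For $1\leq k\leq4$, the map $\omega_*$ embeds $\pi_k(X)=\pi_k(\MT)$ into
$\pi_k^s\oplus\pi_k(\gP)$, with the following images.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline $k$ & $1$ & $2$ & $3$ & $4$\\
\hline image & $0$ & $\bZ\cdot(\eta^2,12\iota)$ & $\pi_3^s\oplus0$
& $0\oplus\pi_4(\gP)$\\
\hline
\end{tabular}
\end{center}
If $\xi\in\pi_2(X)$ is a generator, then $\xi\circ\eta$ is the element of order
$2$ in $\pi_3(X)\cong\bZ/24$.
\end{prop}

\pf By Lemma \ref{transfer}, the image of $t_*$ contains the ideal
$(\eta,\nu)\subset\pi_*^s$, and hence all of $\pi_1^s,\dots,\pi_6^s$. The long
exact sequence of (\ref{cofiber}) thus identifies $\pi_k(\MT)$ with the kernel of
$t_*$ for $1\leq k\leq4$. We compute this kernel using Lemma \ref{projective}.

For $k=1$ it is zero, since $t_*(\eta,0)=\eta^2$. For $k=2$ we have
$$t_*(\varepsilon\eta^2,m\iota)=\varepsilon\eta^3+m\nu=(12\varepsilon+m)\nu ,$$
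so the kernel is generated by $(\eta^2,12\iota)$. For $k=3,4$ the target of $t_*$
is zero, and the source is the group listed in the table.

Finally, composition with the Hopf map in $\Omega^\infty\MT$ is multiplication by
$\eta$ in $\pi_*(\MT)$, and
$$\omega_*(\xi\eta)=\pm(\eta^2,12\iota)\,\eta=(\eta^3,0)=(12\nu,0).
\eqno\qed$$

\subsection{The Postnikov invariants}

\begin{lem}\label{chern}
There is a class $c\in H^4(X)$ which takes the value $\pm1$ on a generator
$\beta$ of $\pi_4(X)$.
\end{lem}

\pf Regard $[L]-1\in\tilde K^0(\cpinf)$ as a map from $\gP$ to the complex
$K$-theory spectrum. Precomposing with $\MT\to\bS^0\vee\gP\to\gP$ and applying
$\Omega^\infty$ gives a virtual vector bundle $V$ on $X$. Put $c:=c_2(V)$.

By Proposition \ref{groups}, $\beta$ maps to a generator $b$ of $\pi_4(\gP)$, and
$\beta^*V=b^*([L]-1)$. The Chern character is natural for stable maps, and
$\ch([L]-1)=e^x-1$. On $\bS^4$ we have $\ch_2=\frac12c_1^2-c_2=-c_2$. Lemma
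\ref{projective} now gives
$$\langle c,\beta\rangle=-\langle\ch_2(\beta^*V),[\bS^4]\rangle
=-\tfrac12\langle x^2,b\rangle=\pm1 .\eqno\qed$$

\pfof{Theorem \ref{Postnikov}} The space $\tau_{\leq1}X$ is contractible, so
$k^2=0$.

Identify $\tau_{\leq2}X$ with $\cpinf$ in such a way that $q_2\circ\xi$ is the
inclusion of $\bC\bP^1$. Then $q_3\circ\xi$ is a section of $p_3$ over
$\bC\bP^1$, which is the $3$-skeleton of $\cpinf$. Up to sign, $k^3$ is
represented by the obstruction cocycle for extending this section. There is a
single $4$-cell, attached by $\eta$, and the value of the cocycle on it is
$\xi\circ\eta\in\pi_3(X)$. So $k^3$ corresponds to $\pm\xi\circ\eta$ under the
isomorphism $H^4(\cpinf;\pi_3(X))\cong\pi_3(X)$. By Proposition \ref{groups}, its
order is $2$.

By Lemma \ref{chern}, the map $(q_3,c):X\to\tau_{\leq3}X\times K(\bZ,4)$ is an
isomorphism on $\pi_k$ for $k\leq4$, and its target has no higher homotopy. The
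target is therefore a model for $\tau_{\leq4}X$ in which $p_4$ is the projection.
Hence $k^4=0$. \qed

\section{The icosahedral action and its holomorphic forms}\label{icosahedral}

The binary icosahedral group $\hat G\subset\SU(2)$ is the preimage of the
rotation group of a regular icosahedron. It is perfect of order $120$, and it
permutes the $30$ edge midpoints, which we view as points of $\bC\bP^1$. Let
$s(z,w)$ be a binary form of degree $30$ with simple zeroes at these points. The
group acts on the line $\bC s$ through a character. It is perfect, so $s$ is
invariant. Put
$$F:=\{(z,w,y)\in(\bC^2\setminus0)\times\bC\ :\ y^2=s(z,w)\}/\bC^\times ,$$
where $\lambda\cdot(z,w,y)=(\lambda z,\lambda w,\lambda^{15}y)$. This is the
double cover of $\bC\bP^1$ branched at the $30$ points, a hyperelliptic Riemann
surface of genus $14$. The group $\hat G$ acts on $F$ through its linear action
on $(z,w)$, leaving $y$ unchanged. This is the action
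$\rho:\hat G\to\Gamma_{14}$ of \cite[section 3.1]{Eb}.

\medskip
\pfof{Proposition \ref{order24}} Up to homotopy, $M\to B\hat G$ is the sphere
bundle of the standard representation $\bC^2$. Its Euler class is
$u:=c_2(\bC^2)$, so we have the Gysin sequence
$$H^3(M)\longrightarrow H^0(B\hat G)\xrightarrow{\ u\ }H^4(B\hat G)
\longrightarrow H^4(M)=0 .$$
The first map is integration over the fiber. The fiber inclusion $\bS^3\to M$ has
degree $120$, so $H^4(B\hat G)\cong\bZ/120$ with generator $u$.

The holomorphic $1$-forms on $F$ are
$$f(z,w)\,\frac{w\,dz-z\,dw}{y},\qquad f\text{ homogeneous of degree }13 .$$
Indeed, in the chart $w=1$ these are the linear combinations of the usual basis
$z^j\,dz/y$, $0\leq j\leq13$, for a hyperelliptic curve of genus $14$. Both $y$
and $w\,dz-z\,dw$ are $\hat G$-invariant. Thus $W$ is the restriction to $\hat G$
of the representation of $\SU(2)$ on binary forms of degree $13$.

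The weights of this representation are $\pm1,\pm3,\dots,\pm13$. Its total Chern
class in $H^*(B\SU(2))=\bZ[u]$ is therefore $\prod_j(1+j^2u)$, the product being
taken over $j=1,3,\dots,13$. Consequently
\begin{equation}\label{squares}
c_1(W)=0,\qquad c_2(W)=(1^2+3^2+\dots+13^2)\,u=455\,u .
\end{equation}
Since $\gcd(455,120)=5$, the order of $c_2(W)$ is $24$. \qed

\section{Conclusion}\label{end}

We use the exact sequence of J.\,H.\,C.\ Whitehead \cite{Whi}, in the following
special case. If $Y$ is a simply connected CW complex and $\pi_2(Y)$ is infinite
cyclic with generator $\xi:\bS^2\to Y$, then
$$\pi_4(Y)\xrightarrow{\ h\ }H_4(Y)\longrightarrow\pi_3(\bS^2)
\xrightarrow{\ \xi_*\ }\pi_3(Y)\xrightarrow{\ h\ }H_3(Y)\longrightarrow0$$
is exact, where $h$ is the Hurewicz map.

\medskip
\pfof{Theorem \ref{homology}} The Hurewicz theorem gives $H_1(X)$ and $H_2(X)$.
Now take $Y=X$ above. By Proposition \ref{groups}, $\xi_*$ is the map
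$\bZ\to\bZ/24$ with $1\mapsto12$. Its cokernel is $H_3(X)\cong\bZ/12$, and its
kernel is infinite cyclic. By Lemma \ref{chern}, $h$ is injective on
$\pi_4(X)\cong\bZ$. So $H_4(X)$ is an extension of $\bZ$ by $\bZ$, and hence
isomorphic to $\bZ^2$. \qed

\medskip
\pfof{Theorem \ref{generator}} We have just identified $h:\pi_3(X)\to H_3(X)$
with the reduction $\bZ/24\to\bZ/12$. An integer is prime to $24$ exactly when it
is prime to $12$, so it suffices to show that $h(\theta)$ generates $H_3(X)$.

Now $h(\theta)$ is the image of the fundamental class $[M]$. This class generates
$H_3(B\hat G)$, because $M\to B\hat G$ has the $2$-connected fiber $\bS^3$.
Moreover, $\alpha_{14}$ is an isomorphism on $H_3$. It remains to prove that the
image $I$ of
$$B\rho_*:H_3(B\hat G)\longrightarrow H_3(B\Gamma_{14})\cong\bZ/12$$
is the whole group.

Let $p\in H^4(B\Gamma_{14})$ be the first Pontryagin class of the flat real
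vector bundle with fiber $H^1(F;\bR)$. By Chern-Weil theory, the Pontryagin
classes of a flat bundle vanish in real cohomology \cite[Appendix C]{MS}. So $p$
evaluates to zero on $H_4(B\Gamma_{14})$, and the universal coefficient theorem
places it in the subgroup $\Ext(H_3(B\Gamma_{14}),\bZ)$. On this subgroup
$B\rho^*$ factors through $\Ext(I,\bZ)$. Hence $B\rho^*p$ is annihilated by the
order of $I$.

On the other hand, taking real parts of holomorphic forms identifies $W$ with
$H^1(F;\bR)$ as a real representation of $\hat G$. By (\ref{squares}),
$$B\rho^*p=c_1(W)^2-2c_2(W)=-910\,u .$$
As $\gcd(910,120)=10$, this class has order $12$. Therefore $I$ has order $12$.
\qed

\begin{thebibliography}{99}

\bibitem{Eb} J.\,F. Ebert, \emph{The low-dimensional homotopy of the stable
mapping class group}, arXiv:0707.1014 (2007).

\bibitem{Eb2} J. Ebert, \emph{The icosahedral group and the homotopy of the
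stable mapping class group}, M\"unster J. Math. 3 (2010).

\bibitem{Har2} J. Harer, \emph{The second homology group of the mapping class
group of an orientable surface}, Invent. Math. 72 (1983), 221--239.

\bibitem{Har} J. Harer, \emph{Stability of the homology of the mapping class
groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.

\bibitem{Iv} N.\,V. Ivanov, \emph{On the homology stability for Teichm\"uller
modular groups: closed surfaces and twisted coefficients}, Contemp. Math. 150
(1993), 149--194.

\bibitem{MT} I. Madsen, U. Tillmann, \emph{The stable mapping class group and
$Q(\bC P^\infty_+)$}, Invent. Math. 145 (2001), 509--544.

\bibitem{MW} I. Madsen, M. Weiss, \emph{The stable moduli space of Riemann
surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007), 843--941.

\bibitem{MS} J. Milnor, J. Stasheff, \emph{Characteristic classes}, Ann. of Math.
Studies 76, Princeton, 1974.

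\bibitem{Muk} J. Mukai, \emph{The $S^1$-transfer map and homotopy groups of
suspended complex projective spaces}, Math. J. Okayama Univ. 24 (1982), 179--200.

\bibitem{Pow} J. Powell, \emph{Two theorems on the mapping class group of a
surface}, Proc. Amer. Math. Soc. 68 (1978), 347--350.

\bibitem{Rog} J. Rognes, \emph{Two-primary algebraic $K$-theory of pointed
spaces}, Topology 41 (2002), 873--926.

\bibitem{Seg} G. Segal, \emph{The stable homotopy of complex projective space},
Quart. J. Math. Oxford 24 (1973), 1--5.

\bibitem{Till} U. Tillmann, \emph{On the homotopy of the stable mapping class
group}, Invent. Math. 130 (1997), 257--275.

\bibitem{Tod} H. Toda, \emph{Composition methods in homotopy groups of spheres},
Ann. of Math. Studies 49, Princeton, 1962.

\bibitem{Whi} J.\,H.\,C. Whitehead, \emph{A certain exact sequence}, Ann. of
Math. 52 (1950), 51--110.

\end{thebibliography}

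\end{document}
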